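\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The gap distribution of real algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real algebraic numbers of any fixed degree $n\ge2$,
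ordered by height, have a limiting gap distribution. Its density is a
polynomial of degree $n-2$ near the origin, its tail has order
$s^{-n-1}(\log s)^{n-1}$, and it becomes exponential as $n\to\infty$.
This extends Hall's theorem on Farey fractions to every degree.
We also treat algebraic integers, and show that quadratic irrationals
have Poissonian pair correlation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Farey sequences of higher degree}

The \emph{height} $H(P)$ of a polynomial is the largest absolute value of
its coefficients, and the height of an algebraic number is that of its
minimal polynomial in $\Z[X]$. Fix $n\ge2$, put $d=n+1$, and let
$$
\A_Q=\{\alpha\in\R:\ \alpha\text{ is algebraic of degree }n,\ H(\alpha)\le Q\}.
$$
In degree one this definition would give, on $[0,1]$, the Farey fractions of
order $Q$. Farey sequences of higher degree were introduced by Brown and
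Mahler~\cite{BM} in 1971. In a letter to Sprind\v{z}uk of 1985, Mahler
pointed out that their distribution was unknown even in degree two
(see~\cite{K1}). In this paper we determine their distribution on the scale
$Q^{-d}$ of the mean spacing.

\subsection{The limiting density}

The distribution on the scale of fixed intervals was found by
Koleda~\cite{K1}. For $x\in\R$ and $p=(z,w_2,\dots,w_n)\in\R^n$, set
$$
\|p\|_x=H\bigl(z(X-x)+w_2(X-x)^2+\dots+w_n(X-x)^n\bigr),
$$
$$
D_x=\{p:\ z>0,\ \|p\|_x\le1\},\qquad
\rho(x)=\frac1{\zeta(d)}\int_{D_x}z\,dp.
$$
The function $\rho$ is positive and continuous, and Koleda proved that for
every bounded interval $J$,
\begin{equation}\label{eq:count}
\#(\A_Q\cap J)=Q^d\Bigl(\int_J\rho+o(1)\Bigr).
\end{equation}
He also showed~\cite{K2} that the set $\A_Q^\sharp$ of real algebraic
\emph{integers} of degree $d$ and height at most $Q$ satisfies
\eqref{eq:count}, with density $\rho^\sharp=2\zeta(d)\rho$.

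\subsection{Gap distributions}

List the elements of $\A_Q$ as $\alpha_1<\alpha_2<\cdots$. As $\rho$ is not
constant, we measure each gap in units of the local mean spacing:
$$
\gamma_j=Q^d\int_{\alpha_j}^{\alpha_{j+1}}\rho .
$$
Fix a compact interval $I$ of positive length, and let $N(Q)=\#(\A_Q\cap I)$.
For independent random points with density proportional to $\rho$, the
proportion of gaps larger than $s$ would tend to $e^{-s}$. Our main result
describes what happens for algebraic numbers.

\begin{Theorem}\label{thm:main}
There is a continuous probability density $f=f_{n,I}:[0,\infty)\to[0,1]$
such that, for $0\le a<b\le\infty$,
\begin{equation}\label{eq:gap}
\lim_{Q\to\infty}\frac{\#\{j:\ \alpha_j\in I,\ a<\gamma_j<b\}}{N(Q)}
=\int_a^bf(s)\,ds.
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] On the interval $0\le s\le1/(\zeta(d)\,d!)$ it is a polynomial of
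degree exactly $n-2$, and $0<f(0)<\zeta(n+1)/\zeta(n)$.
\item[(ii)] For $s\ge2$, with constants depending on $n$ and $I$,
$$
\int_s^\infty f\asymp\frac{(\log s)^{n-1}}{s^{n+1}}.
$$
\item[(iii)] For each $s$, we have $\int_s^\infty f_{n,I}\to e^{-s}$ as
$n\to\infty$, uniformly in $I$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The function $f$ is an average over $x\in I$ of local densities $f_x$, given
by \eqref{eq:density}. The value $f_x(0)$ is computed in
Appendix~\ref{app:small}. For quadratic irrationals, $f_x$ is constant on an
initial interval, and at $x=0$ the constant is
$21\zeta(3)/(4\pi^2)=0.639\ldots$
\end{Remark}

\begin{Remark}
Adding $o(Q^d)$ points changes $o(Q^d)$ gaps. The theorem therefore holds
also for the algebraic numbers of degree \emph{at most} $n$.
\end{Remark}

Algebraic integers have the same limiting density up to a constant factor,
but they have many more large gaps. Define $\gamma_j$ and $N(Q)$ for them
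using $\A_Q^\sharp$ and $\rho^\sharp$.

\begin{Theorem}\label{thm:integers}
For the real algebraic integers of degree $d\ge3$, the limit \eqref{eq:gap}
holds with a probability density $f^\sharp\le1$, and
$\int_s^\infty f^\sharp\asymp s^{-2}$ for $s\ge2$.
\end{Theorem}

We also obtain the joint distribution of consecutive gaps
(Theorem~\ref{thm:general}) and the pair correlation of quadratic
irrationals (Theorem~\ref{thm:pair}).

\subsection{Farey fractions and regular systems}

The gap distribution in degree one is due to Hall~\cite{Hall}, and the joint
distribution of consecutive gaps to
Augustin--Boca--Cobeli--Zaharescu~\cite{ABCZ}; see~\cite{AGM} for recent
work on rational points. Hall's density vanishes near $0$, so by (i) the
repulsion of Farey fractions disappears in every higher degree.
Elkies--McMullen~\cite{EM} found the gap distribution of one family of
quadratic integers, the fractional parts of $\sqrt k$, and
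El-Baz--Marklof--Vinogradov~\cite{EMV} found its pair correlation.

In general degree, what was known on the scale $Q^{-d}$ comes from the theory
of \emph{regular systems}. Beresnevich~\cite{Be}, sharpening
Baker--Schmidt~\cite{BS}, showed that one can select $\gg Q^d$ algebraic
numbers of degree at most $n$ and height at most $Q$ in $I$ at mutual distance
$\gg Q^{-d}$. Bugeaud~\cite{Bu} did the same for algebraic integers. The
correlations found in~\cite{GKZ} concern conjugates of a single number, on
the scale of fixed intervals. We know of no earlier limit theorem for the
gaps of $\A_Q$ in any degree $n\ge2$.

\subsection{Strategy of proof}

The Taylor coefficients at $x$ of integer polynomials form a lattice in
$\R^d$. After rescaling, moving $x$ acts on this lattice approximately by a
unipotent flow, and roots correspond to visits to a Poincar\'e section. The
method of reading gaps as return times is that of Athreya--Cheung~\cite{AC}
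and Athreya--Chaika--Leli\`evre~\cite{ACL} for horocycle flows. We describe
the section by conditioning on lattice points, as in
Marklof--Str\"ombergsson~\cite{MS}.

For algebraic numbers the required equidistribution is a theorem of
Shah~\cite{Shah}, which Athreya--Ghosh~\cite{AG} used to obtain limit laws
for rational approximation on curves. For algebraic integers we prove an
affine version of it. The shape of the limit is then a problem in the
geometry of numbers, which is solved in the two appendices.

\section{Lattices, mean values, and Taylor coordinates}

\subsection{Spaces of lattices}

Let $G=\SL(d,\R)$, let $\XX$ be the space of lattices of covolume one in
$\R^d$, and let $\XX^\sharp$ be the space of their translates. These carry
probability measures $\mu$ and $\mu^\sharp$, invariant under $G$ and
$G\ltimes\R^d$ respectively. The projection $\pi:\XX^\sharp\to\XX$ is proper.

We treat numbers and integers together, using the following dictionary. We
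drop the sign $\sharp$ whenever a statement applies to both cases.
$$
\begin{array}{l|c|c|c|c}
&\text{space}&\widehat\La&\kappa&\text{domain}\\ \hline
\text{numbers}&\XX&\text{primitive vectors of }\La&1/\zeta(d)&D_x\\
\text{integers}&\XX^\sharp&\text{all points of }\La&1&
D_x^\sharp=D_x\cup(-D_x)
\end{array}
$$
In both cases $\rho(x)=\kappa\int_{D_x}|z|\,dp$.

\subsection{Mean value formulas}

For measurable $F\ge0$, we have
\begin{align}
\int\sum_{v\in\widehat\La}F(v,\La)\,d\mu
&=\kappa\iint F(v,\La)\,d\mu_v(\La)\,dv,\label{eq:one}\\
\int\sum_{\substack{v,v'\in\widehat\La\\ \text{independent}}}F(v,v',\La)\,d\mu
&=\kappa^2\iiint F(v,v',\La)\,d\mu_{v,v'}(\La)\,dv\,dv'.\label{eq:two}
\end{align}
Here $\mu_v$ and $\mu_{v,v'}$ are probability measures, carried by the $\La$
for which $\widehat\La$ contains the indicated vectors, with
$g_*\mu_v=\mu_{gv}$ and $g_*\mu_{v,v'}=\mu_{gv,gv'}$ for $g\in G$.

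When $F$ does not depend on $\La$, these are the formulas of
Siegel~\cite{Siegel} and Rogers~\cite{Rogers}; on $\XX^\sharp$ they follow
from Siegel's formula by averaging over translations. The general case
follows by disintegration. The conditional measures can be chosen
equivariant because $G$ is transitive on nonzero vectors and, as $d\ge3$, on
linearly independent pairs.

We use two more formulas of Siegel and Rogers on $\XX$. For $1\le r<d$, the
mean of the sum of $F(v_1,\dots,v_r)$ over linearly independent $r$-tuples
in $\La$ is $\int F$. If the sum is restricted to tuples which extend to a
basis of $\La$, the mean is
\begin{equation}\label{eq:tuples}
\frac1{\zeta(d)\zeta(d-1)\cdots\zeta(d-r+1)}\int_{(\R^d)^r}F.
\end{equation}

\subsection{Taylor coordinates}

We write points of $\R^d$ as $(y,p)=(y,z,w_2,\dots,w_n)$. Put
$$
\tau_xP=\bigl(P(x),P'(x),\dots,P^{(n)}(x)/n!\bigr),\qquad
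a_Q=\diag(Q^n,Q^{-1},\dots,Q^{-1}).
$$
Let $\mathcal P$ be the group of integer polynomials of degree at most $n$,
and define
$$
\La_{x,Q}=a_Q\tau_x\mathcal P\in\XX,\qquad
\La^\sharp_{x,Q}=a_Q\tau_x(X^d+\mathcal P)\in\XX^\sharp.
$$
Suppose that $P$ lies in $\mathcal P$ or in $X^d+\mathcal P$, and that
$a_Q\tau_xP=(y,p)$. For bounded $x$, $p$ and $t$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
Q^nP(x+tQ^{-d})=y+tz+O(Q^{-d}),
\end{equation}
and the derivative of the error in $t$ is also $O(Q^{-d})$. If $y$ is
bounded as well, then
\begin{equation}\label{eq:height}
H(P)/Q=\|p\|_x+O(Q^{-1}).
\end{equation}

\section{Unipotent flows and first return maps}

\subsection{The flow}

In view of \eqref{eq:taylor} we consider the unipotent subgroup of $G$ given
by
$$
h_t(y,p)=(y+tz,p).
$$
A vector with $z\ne0$ crosses the hyperplane $y=0$ once, at its
\emph{time} $-y/z$. The vectors lying over $D_x$ whose time is in $(0,u)$
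form the bounded set
$$
W_x(u)=\{(y,p):\ p\in D_x,\ 0<-y/z<u\},\qquad \vol W_x(u)=u\rho(x)/\kappa.
$$
For $s\ge0$ define
\begin{equation}\label{eq:void}
E_x(s)=\mu\{\La:\ \La\cap W_x(s/\rho(x))=\emptyset\}.
\end{equation}
The set $W_x(u)$ is stable under multiplication by scalars in $(0,1]$, so it
meets $\La$ if and only if it meets $\widehat\La$.

\subsection{A Poincar\'e section}

For each $x\in\R$, let
$$
\Om_x=\{\La:\ \widehat\La\cap(\{0\}\times D_x)\ne\emptyset\}.
$$
The orbit $h_t\La$ visits $\Om_x$ at the times of the vectors
$(y,p)\in\widehat\La$ with $p\in D_x$. These times form a locally finite
multiset $\TT_x(\La)$. Let $\beta_x$ be the probability measure on $D_x$
proportional to $|z|\,dp$, and give $\Om_x$ the probability measure
$$
\nu_x=\int_{D_x}\mu_{(0,p)}\,d\beta_x(p).
$$

\begin{Theorem}\label{thm:section}
For almost every $\La$, the multiset $\TT_x(\La)$ has no repetitions and is
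unbounded in both directions. Thus $\Om_x$ is a Poincar\'e section, with
return time $R_x$ and return map $T_x$. The measure induced on it is
$\rho(x)\nu_x$, that is,
\begin{equation}\label{eq:flux}
\int\sum_{t\in\TT_x(\La)}F(t,h_t\La)\,d\mu=\rho(x)\iint F\,dt\,d\nu_x.
\end{equation}
Under $\nu_x$, the variable $\rho(x)R_x$ has a density $f_x\le1$, and
\begin{equation}\label{eq:voidreturn}
E_x(s)=\int(\rho(x)R_x-s)_+\,d\nu_x.
\end{equation}
In the case of algebraic numbers, $f_x$ is continuous on $(0,\infty)$.
\end{Theorem}

\subsection{Connection to roots}

Let $Z_{x,Q}$ be the multiset of the numbers $Q^d(\alpha-x)$, where $\alpha$
runs over the real roots of the primitive $P\in\mathcal P$ with $H(P)\le Q$,
and $P$ is taken up to sign. For integers, use instead all
$P\in X^d+\mathcal P$ with $H(P)\le Q$. Convergence of multisets will mean
vague convergence of their counting measures.

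\begin{lemma}\label{lem:roots}
Suppose that $Q_k\to\infty$, $x_k\to x$ and $\La_{x_k,Q_k}\to\La$, and that no
vector of $\widehat\La$ has $z=0$ or $\|p\|_x=1$. Then
$Z_{x_k,Q_k}\to\TT_x(\La)$.
\end{lemma}

\begin{proof}
Fix $U>0$ with $\pm U\notin\TT_x(\La)$. If $P$ contributes a point of
$[-U,U]$, its vector $(y,p)$ has $p$ bounded, because $H(P)\le Q_k$. Then $y$
is bounded by \eqref{eq:taylor}. So only vectors in a fixed ball matter.

Write $\La_{x_k,Q_k}=g_k\La$ with $g_k\to1$. The relevant polynomials
correspond to $g_kv$ for $v=(y,p)$ in a fixed finite subset of $\widehat\La$.
For numbers we fix the sign of $P$ by requiring $z>0$. Let $k$ be large. By
\eqref{eq:height}, the polynomial corresponding to $g_kv$ has height at most
$Q_k$ exactly when $p\in D_x$. In that case, since $z\ne0$,
\eqref{eq:taylor} shows that it contributes nothing to $[-U,U]$ if
$|y/z|>U$, and otherwise contributes exactly one point, which tends to $-y/z$.
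\end{proof}

\subsection{Proof of Theorem~\ref{thm:section}}

We omit $x$ from the notation. By \eqref{eq:two}, almost surely no two
vectors of $\widehat\La$ over $D$ have the same time. The event
$\TT(\La)\ne\emptyset$ is $h_t$-invariant and has positive measure. On $\XX$
it has full measure by Moore's ergodicity theorem. On $\XX^\sharp$, the
number of points in $W(s/\rho)$ has mean and variance $s$ by \eqref{eq:one}
and \eqref{eq:two}, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
E^\sharp_x(s)\le1/s,
\end{equation}
and the event again has full measure. Poincar\'e recurrence now shows that
$\TT(\La)$ is almost surely unbounded in both directions.

In the coordinates $v=h_{-t}(0,p)$ we have $dv=|z|\,dt\,dp$ and
$(h_t)_*\mu_v=\mu_{(0,p)}$. Thus \eqref{eq:one} gives \eqref{eq:flux}. There
is no visit during $(0,u)$ exactly when there is a visit at some $t\le0$,
necessarily unique, with $t+R(h_t\La)\ge u$. Applying \eqref{eq:flux} to
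this condition gives \eqref{eq:voidreturn}.

Next let $\phi\ge0$ be measurable, and consider the mean of the sum of
$\phi(R(h_t\La))$ over $t\in\TT(\La)\cap[0,1]$. By \eqref{eq:flux} it equals
$\rho\int\phi(R)\,d\nu$. The sum also runs over pairs of vectors with
consecutive times $t$ and $t+u$. By \eqref{eq:two}, its mean is therefore
$\rho^2\int_0^\infty\phi(u)f_x(\rho u)\,du$, where
\begin{equation}\label{eq:density}
f_x(\rho u)=\iint\mu_{v,v'}\{\La:\ \La\cap W(u)=\emptyset\}\,
d\beta(p)\,d\beta(p'),\qquad v=(0,p),\quad v'=(-uz',p').
\end{equation}
So $\rho R$ has the density $f_x\le1$.

It remains to prove continuity in the case of numbers. Fix $u>0$. The
boundary of $W(u)$ lies in the hyperplanes $y=0$ and $y+uz=0$, together with
finitely many hyperplanes $\ell_i(p)=1$, where the $\ell_i$ are nonzero
linear forms. For almost every $(p,p')$, none of these hyperplanes contains a
translate of the plane $\Pi=\R v+\R v'$, and none contains a vector $av+bv'$
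with $a,b$ nonzero rationals. Fix such a pair.

The measure $\mu_{v,v'}$ is invariant under the shears $\xi\mapsto\xi+A\xi$,
where $A:\R^d/\Pi\to\Pi$ is linear. Averaging over $A$ shows that almost
surely no vector of $\La\setminus\Pi$ lies on one of the hyperplanes. Hence
almost surely the only lattice vectors on $\partial W(u)$ are multiples of
$v$ or $v'$.

For $\tilde u$ near $u$, choose $g\in G$ which fixes $v$, sends $v'$ to
$(-\tilde uz',p')$, and tends to $1$ as $\tilde u\to u$. Multiples of $gv$
and $gv'$ never lie in $W(\tilde u)$. So the indicator of
$g\La\cap W(\tilde u)=\emptyset$ tends almost surely to that of
$\La\cap W(u)=\emptyset$. Dominated convergence in \eqref{eq:density} proves
that $f_x$ is continuous.\qed

\section{Equidistribution}

\subsection{Equidistribution of Taylor lattices}

Shah's theorem~\cite{Shah} states that if $\psi:J\to G$ is an analytic curve
on a compact interval, and its first row does not stay in a proper linear
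subspace of $\R^d$, then $a_Q\psi(x)\Z^d$, with $x$ uniform in $J$, converges
in law to $\mu$ as $Q\to\infty$. The matrix of $\tau_x$ has first row
$(1,x,\dots,x^n)$, which gives the first half of the following statement.

\begin{Theorem}\label{thm:equi}
Let $x$ be uniformly distributed in a compact interval $J$. As $Q\to\infty$,
$\La_{x,Q}$ converges in law to $\mu$, and $\La^\sharp_{x,Q}$ converges in law
to $\mu^\sharp$.
\end{Theorem}

For the second half we use Ratner's theorem in the manner of~\cite{EM}. The
exceptional measures are excluded by the next lemma, whose proof adapts the
transference argument of Beresnevich--Velani~\cite{BV}. Fix $C>0$ and an
integer $q\ge1$, and let $B_\eps$ be the box
$\{|z|<\eps,\ |y|<C,\ |w_i|<C\}$.

\begin{lemma}\label{lem:tube}
Let $S_{\eps,Q}$ be the set of $x\in J$ such that $a_Q\tau_xP\in B_\eps$ for
some $P\in X^d+q^{-1}\mathcal P$. Then
$\lim_{\eps\to0}\limsup_{Q\to\infty}|S_{\eps,Q}|=0$.
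\end{lemma}

\begin{proof}
Let $\phi_P(x)$ be the size of $a_Q\tau_xP$ in the norm whose open unit ball
is $B_\eps$. It is a maximum of absolute values of polynomials in $x$ of
degree at most $d$. Fix $M>1$, and let $Y$ be the set of $x\in J$ for which
$\La_{x,Q}$ has a nonzero vector in $2qM\overline{B}_\eps$. By the theorems of
Shah and Siegel,
$$
\limsup_{Q\to\infty}|Y|\le|J|\vol(2qMB_\eps).
$$
Taking differences, we see that for $x\notin Y$ at most one $P$ has
$\phi_P(x)<M$.

Consider the finitely many pairs $(P,U)$ in which $U$ is a component of
$\{x\in J:\phi_P(x)<M\}$. Since $P$ is monic, $\sup_J|P|\ge(|J|/4)^d$. So for
large $Q$ we have $U\ne J$ for every pair, and hence $\sup_U\phi_P=M$. The
Remez inequality $\sup_U|g|\le(4|U|/|S|)^d\sup_S|g|$, for $S\subset U$ and
$\deg g\le d$, gives
$$
|\{x\in U:\ \phi_P(x)<1\}|\le4M^{-1/d}|U|.
$$

The sets $U\setminus Y$ belonging to different pairs are disjoint. Thus the
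pairs with $|U\cap Y|\le|U|/2$ have $\sum|U|\le2|J|$. The union of the
remaining intervals has measure at most $4|Y|$, as one sees by passing to a
subcover of multiplicity two. Therefore
$$
|S_{\eps,Q}|\le8M^{-1/d}|J|+4|Y|.
$$
Let $Q\to\infty$, then $\eps\to0$, and finally $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Since $\pi$ is proper, the laws of $\La^\sharp_{x,Q}$ are tight, and any limit
$\sigma$ satisfies $\pi_*\sigma=\mu$. By Taylor's formula,
$\La^\sharp_{x+tQ^{-d},Q}=g_{t,Q}\La^\sharp_{x,Q}$ for an affine map $g_{t,Q}$
which is independent of $x$ and tends to $h_t$. So $\sigma$ is
$h_t$-invariant. As $\mu$ is ergodic, almost every ergodic component of
$\sigma$ projects to $\mu$.

By Ratner's theorem~\cite{Ratner}, such a component is the invariant
probability measure on a closed orbit $L\Delta$, where
$L\subset G\ltimes\R^d$ is a closed connected subgroup containing $\{h_t\}$.
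The orbit projects to a set of full measure, so $L$ maps onto $G$. The Lie
algebra of $L$ thus meets $\R^d$ in a $G$-invariant subspace. If this is
$\R^d$, the component is $\mu^\sharp$.

Otherwise $L$ is a Levi subgroup, and so is the stabilizer of a point
$b\in\R^d$. As $h_tb=b$, this point lies in $\{z=0\}$. The stabilizer of
$\Delta-b$ in $G$ is a lattice, so it has finite index in the stabilizer of
$\pi(\Delta)$. It follows that $\Delta-b$ is a torsion point of
$\R^d/\pi(\Delta)$. The same holds at every point of the orbit, so the
component is carried by
$$
\mathcal S=\bigcup_{q\ge1}\bigl\{\Delta:\ \Delta+q^{-1}\pi(\Delta)
\text{ meets }\{z=0\}\bigr\}.
$$

For fixed $q$ and $C$, the condition that $\Delta+q^{-1}\pi(\Delta)$ meet
$B_\eps$ is open. Its $\sigma$-measure is thus at most
$\limsup_Q|S_{\eps,Q}|/|J|$, which tends to $0$ with $\eps$ by
Lemma~\ref{lem:tube}. Taking the union over integers $q$ and $C$ gives
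$\sigma(\mathcal S)=0$. Hence $\sigma=\mu^\sharp$.
\end{proof}

\subsection{Proof of main theorems}

Let $\lambda$ be the probability measure on $I$ proportional to
$\rho(x)\,dx$. We first prove a statement about several consecutive gaps,
valid for both numbers and integers. The passage from a random starting
point to return times follows Marklof~\cite{Marklof}.

\begin{Theorem}\label{thm:general}
For every $k\ge1$ and every bounded continuous $\phi:\R^k\to\R$,
$$
\lim_{Q\to\infty}\frac1{N(Q)}\sum_{\alpha_j\in I}
\phi(\gamma_j,\dots,\gamma_{j+k-1})
=\iint\phi\bigl(\rho(x)R_x,\dots,\rho(x)R_x\circ T_x^{k-1}\bigr)
\,d\nu_x\,d\lambda(x).
$$
\end{Theorem}

\begin{proof}
Choose $x$ with law $\lambda$, and form the random set
$$
\Xi_Q=\Bigl\{Q^d\int_x^\alpha\rho:\ \alpha\in\A_Q\Bigr\}.
$$
Theorem~\ref{thm:equi}, applied to subintervals of $I$, shows that
$(x,\La_{x,Q})$ converges in law to $\lambda\otimes\mu$. By \eqref{eq:one},
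the hypothesis of Lemma~\ref{lem:roots} holds for almost every $(x,\La)$.
Hence $(x,Z_{x,Q})$ converges in law to $(x,\TT_x(\La))$.

Among the polynomials defining $Z_{x,Q}$, only $O(Q^n\log Q)$ are reducible or
have too small a degree (see~\cite{K1,K2}). The probability that one of them
contributes to a given bounded window is $O(Q^{-1}\log Q)$. The others
produce each element of $\A_Q$ once. Since $\rho$ is continuous and positive,
$\Xi_Q$ converges in law to $\Xi=\rho(x)\TT_x(\La)$.

Let $\Phi(\Xi)$ be the sum, over the points of $\Xi\cap[0,1]$, of $\phi$
evaluated at the $k$ gaps following that point. Then
\begin{equation}\label{eq:weights}
\EE\,\Phi(\Xi_Q)=\frac1{Q^d\int_I\rho}\sum_j\omega_j\,
\phi(\gamma_j,\dots,\gamma_{j+k-1}),
\end{equation}
where $0\le\omega_j\le1$, and $\omega_j=1_I(\alpha_j)$ unless $\alpha_j$ is
within $O(Q^{-d})$ of an endpoint of $I$. By \eqref{eq:count} there are
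$o(Q^d)$ such exceptions. So \eqref{eq:weights} differs by $o(1)$ from the
average in the theorem.

Taking $\phi=1$ shows that the mean of $\#(\Xi_Q\cap[0,1])$ tends to $1$,
which is the mean of $\#(\Xi\cap[0,1])$. These counts are therefore uniformly
integrable, and so are the $\Phi(\Xi_Q)$. Almost surely $\Xi$ has no
repetitions, is unbounded above and omits $0$ and $1$, so $\Phi$ is continuous
at $\Xi$. Hence $\EE\,\Phi(\Xi_Q)\to\EE\,\Phi(\Xi)$, and \eqref{eq:flux}
evaluates the limit.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:integers}]
Theorem~\ref{thm:general} with $k=1$ and Theorem~\ref{thm:section} give
\eqref{eq:gap}, with $f=\int f_x\,d\lambda(x)\le1$. For numbers, $f$ is
continuous on $(0,\infty)$ by dominated convergence. Statement (i), including
continuity at $0$, follows by averaging Theorem~\ref{thm:small} below.

Put $E=\int E_x\,d\lambda(x)$ and $\overline F(s)=\int_s^\infty f$. By
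\eqref{eq:voidreturn}, $E(s)=\int_s^\infty\overline F$. As $\overline F$ is
nonincreasing,
\begin{equation}\label{eq:convex}
\frac{E(s)-E(s_2)}{s_2-s}\le\overline F(s)\le\frac{E(s_1)-E(s)}{s-s_1}
\qquad(s_1<s<s_2).
\end{equation}
Theorem~\ref{thm:large} below gives $E(s)\asymp s^{-n}(\log s)^{n-1}$ for
numbers and $E(s)\asymp s^{-1}$ for integers. Taking $s_1=s/2$ and $s_2=Ms$,
with $M$ a large constant, proves both tail estimates for large $s$. They
extend to $s\ge2$ by monotonicity.

For (iii) we use a theorem of Schmidt~\cite{Schmidt}: as $d\to\infty$,
$$
\mu\{\La:\ \La\cap S=\emptyset\}-e^{-\vol S}\longrightarrow0,
$$
uniformly over Borel sets $S\subset\R^d$ of bounded volume with
$S\cap(-S)=\emptyset$. The set in \eqref{eq:void} is of this kind and has
volume $\zeta(d)s$. So $E_x(s)\to e^{-s}$ uniformly in $x$. Now let
$n\to\infty$ in \eqref{eq:convex}, and then let $s_1,s_2\to s$.
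\end{proof}

\subsection{Pair correlation}

Pair correlation is an unbounded statistic, so it requires control of
clusters of algebraic numbers. We can supply this in degree two.

\begin{Theorem}\label{thm:pair}
For the algebraic numbers of degree $n=2$ and every $s>0$,
$$
\lim_{Q\to\infty}\frac1{N(Q)}\#\Bigl\{(i,j):\ \alpha_i\in I,\
0<Q^3\int_{\alpha_i}^{\alpha_j}\rho\le s\Bigr\}=s.
$$
\end{Theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:general}, letting $\Phi$ count the pairs
of points $\xi,\xi'$ with $\xi\in[0,1]$ and $0<\xi'-\xi\le s$. By
\eqref{eq:two}, $\EE\,\Phi(\Xi)=s$. The endpoint terms in \eqref{eq:weights}
are handled by comparison with slightly smaller and larger intervals. For
uniform integrability it suffices to show that, for fixed $U$ and all large
$M$ and $Q$,
\begin{equation}\label{eq:cluster}
\bigl|\{x\in I:\ \#\{\alpha\in\A_Q:|\alpha-x|\le UQ^{-3}\}\ge M\}\bigr|
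\ll M^{-5/2}.
\end{equation}

For such an $x$, the minimal polynomials give at least $M/2$ pairwise
independent vectors of $\La_{x,Q}$ in a fixed ball. If the points of a lattice
$L$ in this ball span $\R L$, their number is
$O(1/\operatorname{covol}L)$. So for large $M$ our vectors span a plane, which
meets $\La_{x,Q}$ in a lattice of covolume $O(1/M)$. They are therefore
annihilated by a nonzero dual vector of length $O(1/M)$.

Regard this dual vector as a linear form $\ell:\mathcal P\to\Z$, and put
$b_i=\ell(X^i)$. Its coordinates are $b_0/Q^2$, $Q(b_1-b_0x)$ and
$Q(b_2-2b_1x+b_0x^2)$. Thus $b_0\ne0$ for large $M$, and after a change of
sign we have, with $\delta\asymp1/(MQ)$,
\begin{equation}\label{eq:parabola}
1\le b_0\ll Q^2/M,\qquad|b_1-b_0x|\le\delta,\qquad|b_1^2/b_0-b_2|\le\delta.
\end{equation}
Moreover the integer $m=b_1^2-b_0b_2$ is nonzero. Otherwise
$\ell(P)=b_0P(b_1/b_0)$, and our minimal polynomials would have a rational
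root.

Let $\mathcal N(B)$ count the triples arising in this way with
$B/2<b_0\le B$. Each accounts for a set of $x$ of measure $O(\delta/B)$. So
the left side of \eqref{eq:cluster} is $\ll\sum\delta\mathcal N(B)/B$, summed
over the powers of two $B\ll Q^2/M$.

Vaughan and Velani~\cite[Theorem 1]{VV} proved that if $g$ is $C^2$ with
$g''\ne0$ on a compact interval, and $0<\delta<1/2$, then there are
$O(\delta B^2+\delta^{-1/2}B)$ pairs $(b_0,b_1)$ with $1\le b_0\le B$, with
$b_1/b_0$ in the interval, and with $b_0g(b_1/b_0)$ within $\delta$ of an
integer. Taking $g(x)=x^2$ bounds our sum by
$O(M^{-3}+(MQ)^{-1/2}\log Q)$. This proves \eqref{eq:cluster} for
$M\le Q^{1/5}$.

For larger $M$ we use $1\le|m|\le\delta B$. There are $O(\delta B^2)$ choices
of $(b_1,m)$. If $b_1^2\ne m$, the divisor bound leaves $O(Q^{1/10})$ choices
of $(b_0,b_2)$. The triples with $b_1^2=m$ have $b_2=0$, and there are
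$O(\delta B^2)$ of them. Hence $\mathcal N(B)\ll\delta B^2Q^{1/10}$, and the
sum is $O(M^{-3}Q^{1/10})$. This proves \eqref{eq:cluster} for $M>Q^{1/5}$.
\end{proof}

\section{Further questions}

\subsection{Clusters}

By \eqref{eq:two}, the limit process $\Xi$ has Poissonian pair correlation in
every degree $n\ge2$.

\begin{ques}
Does Theorem~\ref{thm:pair} hold for $n\ge3$, with $Q^d$ in place of $Q^3$?
\end{ques}

\noindent
What is missing is the analogue of \eqref{eq:cluster}, with any exponent
smaller than $-2$.

\subsection{Regularity}

Hall's density is piecewise real-analytic. In higher degree we have proved
analyticity only on an initial interval.

\begin{ques}
Is $f_x$ piecewise real-analytic? Does $s^{n+2}(\log s)^{1-n}f_x(s)$ converge
as $s\to\infty$?
\end{ques}

\appendix

\section{Explicit formulas for small gaps}\label{app:small}

This appendix concerns algebraic numbers.

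\begin{Theorem}\label{thm:small}
For $0\le s\le1/(\zeta(d)\,d!)$, we have $E_x(s)=\sum_{r=0}^nc_r(x)s^r$ with
$(-1)^rc_r(x)>0$. Consequently $f_x=E_x''$ is a polynomial of degree $n-2$ on
this interval. Its constant term is
\begin{equation}\label{eq:zero}
f_x(0)=\frac{\zeta(n+1)}{\zeta(n)}\,
(\beta_x\otimes\beta_x)\{(p,p'):\ \|p+p'\|_x>1\}.
\end{equation}
\end{Theorem}

\begin{proof}
By continuity we may assume $0<s<1/(\zeta(d)\,d!)$. The set $W=W_x(s/\rho(x))$
is convex, has $0$ in its closure, and has volume $\zeta(d)s<1/d!$. So it
cannot contain $d$ independent vectors of a lattice $\La\in\XX$.

For a lattice $L\subset\R^d$ of rank $r$, let $K$ be the set of its primitive
vectors in $W$, and put
$$
c_W(L)=\sum_{S\subset K,\ S\text{ spans }\R L}(-1)^{\#S}.
$$
This vanishes unless $K$ spans $\R L$. If $K$ does span, it is the M\"obius
invariant of the matroid $K$. By the broken circuit theorem~\cite{Rota},
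$(-1)^rc_W(L)$ is then positive and at most the number of bases of $\R L$
contained in $K$.

Call $L\subset\La$ primitive if $L=\La\cap\R L$. Inclusion--exclusion gives
$$
1_{\{\La\cap W=\emptyset\}}=\sum_{r=0}^n\
\sum_{\substack{L\subset\La\text{ primitive}\\ \text{of rank }r}}c_W(L).
$$
The term $r=0$ equals $1$. For $r\ge1$, the inner sum is bounded in absolute
value by the number of independent $r$-tuples in $\La\cap W$, so it is
integrable. By \eqref{eq:tuples} its mean is a positive constant times
$$
\int_{(\R^d)^r/\GL(r,\Z)}c_W(\Z v_1+\dots+\Z v_r)\,dv_1\cdots dv_r.
$$
This integral is nonzero and has sign $(-1)^r$. Now $W$ is the image of
$W_x(1/\rho(x))$ under $g=\diag(s,1,\dots,1)$, and $c_{gW'}(gL)=c_{W'}(L)$ for
any set $W'$. The substitution $v_i\mapsto gv_i$ shows that the integral is
proportional to $s^r$. This proves the first assertion.

To compute $c_2$, let $L$ have rank two and $K\ne\emptyset$. Then
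$c_W(L)=\#K-1$ is the number of consecutive pairs when $K$ is ordered by time;
we may assume that the times are distinct. We claim that $v,v'\in K$ are
consecutive if and only if they form a basis of $L$ and $v+v'\notin W$.

If they are consecutive, the triangle $0,v,v'$ contains no further point of
$L$, so they form a basis. The time of $v+v'$ lies between theirs, so
$v+v'\notin W$. Conversely, suppose that they form a basis and are not
consecutive. Then $av+bv'\in W$ for some integers $a,b\ge1$, say with $a\ge b$.
The identity
$$
v+v'=\tfrac1a(av+bv')+\bigl(1-\tfrac ba\bigr)v'
$$
has nonnegative coefficients with sum at most $1$, so $v+v'\in W$. This proves
the claim.

For $v=(y,p)$ and $v'=(y',p')$ in $W$, the condition $v+v'\notin W$ says that
$\|p+p'\|_x>1$. Normalized volume on $W$ projects to $\beta_x$. Hence
\eqref{eq:tuples} gives
$$
c_2(x)s^2=\frac{(\zeta(d)s)^2}{2\zeta(d)\zeta(d-1)}\,
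(\beta_x\otimes\beta_x)\{\|p+p'\|_x>1\},
$$
which is \eqref{eq:zero}.
\end{proof}

The probability in \eqref{eq:zero} lies strictly between $0$ and $1$. At $x=0$
we have $D_0=(0,1]\times[-1,1]^{n-1}$, and the formula becomes
$$
f_0(0)=\frac{\zeta(n+1)}{\zeta(n)}
\Bigl(1-\frac16\Bigl(\frac34\Bigr)^{n-1}\Bigr).
$$

\section{Volume computations for large gaps}

\begin{Theorem}\label{thm:large}
Uniformly for $x\in I$ and $s\ge2$,
$$
E_x(s)\asymp s^{-n}(\log s)^{n-1},\qquad E_x^\sharp(s)\asymp s^{-1}.
$$
\end{Theorem}

A \emph{wedge} of angle $\theta$ and radius $r$ is the part of the open ball of
radius $r$ about $0$ cut out by two open half-spaces through $0$, with interior
angle $\theta$. It is \emph{right} if $\theta=\pi/2$. In suitable orthonormal
coordinates a wedge is $\{|\xi|<r,\ |\xi_1|<\xi_2\tan(\theta/2)\}$.
Multiplying $\xi_1$ by $\cot(\theta/2)$ shows:
\begin{itemize}
\item[$(*)$] if $\theta\le\pi/2$, a stretch by the factor
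$\cot(\theta/2)\ge1$ in one direction maps the wedge to a set lying between
right wedges of radii $r$ and $\sqrt2\,r$.
\end{itemize}

Let $A_d(V)$ be the probability that a random lattice of covolume one in
$\R^d$ misses a right wedge of volume $V$. This is nonincreasing in $V$. By
$(*)$, or by inclusion when $\theta>\pi/2$, any wedge of volume $V$ is missed
with probability at most $A_d(cV)$, where $c>0$ depends only on $d$.

\begin{lemma}\label{lem:wedge}
For all $d\ge2$ and $V\ge2$, we have $A_d(V)\asymp_dV^{1-d}(\log V)^{d-2}$.
\end{lemma}

\begin{proof}
We use induction on the dimension through hyperplane sections, as in
Str\"ombergsson's work~\cite{Str} on balls and cones. Let
$W=\{|\xi|<r,\ \xi_1>0,\ \xi_2>0\}$ have volume $V\asymp r^d$. We may assume
that $V$ is large.

If $v$ is primitive in the dual lattice $\La^*$, then $\La\cap v^\perp$ has
covolume $|v|$, and its dual is the orthogonal projection of $\La^*$ to
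$v^\perp$. We apply \eqref{eq:one}, which holds also for $d=2$, to $\La^*$. By
equivariance, the conditional law of $\La\cap v^\perp$ given $v$ is the
invariant law on lattices of covolume $|v|$ in $v^\perp$.

For $d\ge3$ and almost every unit vector $u=(u_1,u_2,u')$, the section
$W\cap u^\perp$ is a wedge of radius $r$. Projecting the two normals of $W$ to
$u^\perp$ shows that its angle satisfies $\cot\theta(u)=u_1u_2/|u'|$. Hence
spherical measure satisfies
\begin{equation}\label{eq:angle}
|\{u:\ \theta(u)\le t\}|\asymp t^{d-2}\qquad(0<t\le\pi).
\end{equation}

\emph{Upper bound.} The wedge $W$ contains a ball of radius $r/3$. If $\La$
misses $W$, its covering radius is thus at least $r/3$. By the transference
theorem, $\La^*$ then has a primitive vector $v$ with $|v|\ll1/r$. This
already gives $A_2(V)\ll1/V$.

For $d\ge3$, the lattice $\La\cap v^\perp$ must also miss $W\cap v^\perp$, whose
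volume is $\gg\theta V$ times the covolume $|v|$. So
$$
A_d(V)\ll V^{-1}\int_{S^{d-1}}A_{d-1}(c\,\theta(u)V)\,du.
$$
By \eqref{eq:angle}, the range $\theta\le1/V$ contributes $O(V^{2-d})$ to the
integral. By induction, each of the $O(\log V)$ remaining dyadic ranges
$\theta\asymp t$ contributes
$$
\ll t^{d-2}(tV)^{2-d}(\log V)^{d-3}=V^{2-d}(\log V)^{d-3}.
$$
This proves the upper bound.

\emph{Lower bound.} To avoid counting a lattice many times, we prove a
stronger statement. Put $\eta_d=3^{2-d}/4$. Call a lattice, of any covolume,
\emph{good} for $W$ if it misses $W$ and all its nonzero dual vectors have
length at least $\eta_d/r$. This notion is invariant under similarities applied
to both the lattice and the wedge. We show that the probability $B_d(V)$ that a
lattice of covolume one is good satisfies $B_d(V)\gg V^{1-d}(\log V)^{d-2}$.

Consider primitive $v\in\La^*$ with $\eta_d/r\le|v|\le2\eta_d/r$. Since
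$|v|r<1$, every point of $\La\cap W$ lies in $v^\perp$.

For $d=2$, require $v_1v_2>0$. Then $v^\perp$ misses $W$. Dual vectors not
parallel to $v$ have length at least $1/|v|>|v|$. So $\La$ is good and
determines $\pm v$, and \eqref{eq:one} gives $B_2(V)\gg1/V$.

For $d\ge3$, require $\theta=\theta(v/|v|)\le\pi/2$, and let $S$ be the stretch
of $v^\perp$ given by $(*)$. Require also that $S(\La\cap v^\perp)$ be good for
the right wedge of radius $\sqrt2\,r$ containing $S(W\cap v^\perp)$. Given $v$,
this has probability $B_{d-1}(V')$ with $V'\asymp\theta V$.

Under these conditions $\La$ misses $W$. Since $S$ does not decrease lengths,
the nonzero dual vectors of $\La\cap v^\perp$ have length at least
$\eta_{d-1}/(\sqrt2\,r)>2\eta_d/r$. The same bound follows for every vector of
$\La^*$ not parallel to $v$. So again $\La$ is good, and $\pm v$ are its only
shortest dual vectors. Formula \eqref{eq:one} and induction give
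$$
B_d(V)\gg V^{-1}\int_{V^{-1/2}\le\theta(u)\le\pi/2}
(\theta(u)V)^{2-d}(\log V)^{d-3}\,du.
$$
By \eqref{eq:angle}, for a large constant $M$ each range $t/M<\theta\le t$ has
measure $\gg t^{d-2}$. The domain of integration contains $\gg\log V$ disjoint
such ranges, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We may assume that $s$ is large. Dividing the coordinate $y$ by $u=s/\rho(x)$
maps $W_x(u)$ to
$$
\{(y,p):\ 0<-y<z,\ \|p\|_x\le1\}.
$$
For $x\in I$ this set lies between two fixed wedges of angle $\pi/4$. By $(*)$
and the invariance of $\mu$, we get $A_d(Cs)\le E_x(s)\le A_d(cs)$ for
constants $c,C>0$. Lemma~\ref{lem:wedge} gives the first estimate.

For integers, the upper bound is \eqref{eq:cheb}. For the lower bound, an
element of $G$ maps $W^\sharp_x(s/\rho^\sharp(x))$ into an open ball about $0$
of radius $r\asymp s^{1/d}$. Count the pairs $\pm v$ of primitive vectors of
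$\pi(\La)^*$ with $|v|\le1/(4r)$. By \eqref{eq:one} and \eqref{eq:two}, this
count has mean $a\asymp1/s$ and second moment $a+a^2$. So it is positive with
probability $\gg1/s$.

Given $\pi(\La)$ and such a $v$, the function $\langle v,\cdot\rangle$ is
constant modulo $1$ on $\La$, and its value is uniformly distributed. With
probability $1/2$ this value lies in $[1/4,3/4]$, and then $\La$ misses the
ball.
\end{proof}

\end{document}
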